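\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}

\title[Pinched hypersurfaces and the regularity conjecture]{Pinched hypersurfaces and the Eisenbud--Goto regularity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe proved that in each dimension $n\geq3$ and each codimension $e\geq2$ the Castelnuovo--Mumford regularity of a projective variety can grow at least like the $\lfloor(n+1)/2\rfloor$-th power of its degree. We give a short elementary proof, which also raises the exponent to $n-1$. The varieties are images of explicit hypersurfaces under a monomial map, and an equation of high degree is detected by comparing coefficients.
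\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, and its characteristic is arbitrary. \emph{Varieties} are integral, and an \emph{$n$-fold} is a variety of dimension $n$. A projective variety $X\subseteq\mathbb P^r$ is \emph{nondegenerate} if its homogeneous ideal $I(X)$, in the coordinate ring $S$ of $\mathbb P^r$, contains no nonzero linear form.

The \emph{Castelnuovo--Mumford regularity} of $X$ is the number
$$
\reg X=\max\{j:\Tor_i^S(I(X),\Bbbk)_{i+j}\neq0\text{ for some }i\}.
$$
Taking $i=0$ shows that $\reg X\geq\maxdeg X$, where $\maxdeg X$ is the largest degree of a minimal generator of $I(X)$. This is the only property of regularity that we need.

In 1984 the following linear bound was proposed.

\begin{Conj}[Eisenbud--Goto \cite{EG}]\label{conj}
Every nondegenerate projective variety $X$ satisfies $\reg X\leq\deg X-\codim X+1$.
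\end{Conj}

The established cases include
\begin{enumerate}
\item arithmetically Cohen--Macaulay varieties \cite{EG},
\item curves \cite{GLP}, and
\item smooth complex surfaces \cite{Pinkham,Lazarsfeld}.
\end{enumerate}

McCullough and Peeva \cite{MP} disproved the conjecture. Using Rees-like algebras, which turn syzygies of an arbitrary ideal into generators of a prime ideal, they showed that no polynomial in the degree bounds the regularity. McCullough \cite{McCullough} later obtained doubly exponential growth, and Han and Kwak \cite{HK} found counterexamples among surfaces. For each fixed dimension $n\geq3$ and codimension $e\geq2$, Choe \cite[Theorem 1.2]{Choe} constructed nondegenerate $n$-folds $X_d\subset\mathbb P^{n+e}$ with
\begin{equation}\label{choe}
\deg X_d\to\infty\quad\text{and}\quad\reg X_d=\Omega\bigl((\deg X_d)^{\lfloor(n+1)/2\rfloor}\bigr)
\end{equation}
as $d\to\infty$. Here $a_d=\Omega(b_d)$ means that $\liminf a_d/b_d>0$.

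Our purpose is to give a simpler proof of Choe's theorem. We obtain it in the following stronger form.

\begin{Thm}\label{main}
Let $n\geq3$ and $e\geq2$. For every integer $d\geq2$ there is a nondegenerate projective $n$-fold $X_d\subset\mathbb P^{n+e}$ with
$$
\deg X_d=(e-1)(n^2-1)d\quad\text{and}\quad\reg X_d\geq\maxdeg X_d\geq d^{n-1}.
$$
In particular $\reg X_d=\Omega((\deg X_d)^{n-1})$, and \eqref{choe} holds.
\end{Thm}

Choe first bounds the regularity of a three-generated ideal through local cohomology. He transfers this bound to an unprojection by means of a spectral sequence of partial elimination ideals, after proving that these ideals stabilize. Higher codimensions and odd dimensions then require further unprojections, hyperplane sections, and control of the depth. The proof below uses none of these tools and treats all $n$ and $e$ at once. It relies on Eisenstein's criterion, the division algorithm, and the description of the degree by a general linear section.

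Several ideas are borrowed. Storing a list of polynomials as the coefficients of a single one, and recovering information on the list from one monomial, is a device of Caviglia, Chardin, McCullough, Peeva, and Varbaro \cite[Proposition 7.1]{CCMPV}, developed in \cite{Choe,McCullough}. The geometry is also close to that of \cite{Choe}, whose basic examples are divisors on cones over cuspidal plane curves. The simplification comes from parametrizing the cusp and reading syzygies off the gaps of its semigroup. The sources of our list of polynomials, which accounts for the larger exponent, are given in Section \ref{secfamily}.

Section \ref{secpinch} describes the construction and its invariants. Section \ref{secfamily} supplies the polynomials to which it is applied. Section \ref{secproof} combines the two and ends with a threefold example.

We keep the following notation.
\begin{itemize}
\item The integers $n\geq3$ and $e\geq2$ are fixed, and $A=\Bbbk[u,x_1,\ldots,x_{n-1}]$.
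\item For $H\in A[t]$ the polynomial $\overline H\in\Bbbk[u,t]$ is obtained by setting every $x_i$ to zero.
\item A \emph{syzygy} of $g_0,\ldots,g_{n-1}\in A$ is a tuple $(h_0,\ldots,h_{n-1})\in A^n$ such that $\sum_ih_ig_i=0$.
\end{itemize}

\section{Pinched hypersurfaces and their invariants}\label{secpinch}

In this section $g_0=x_1^N$ with $N\geq2$, and $g_1,\ldots,g_{n-1}\in A$ are polynomials of degree less than $N$. We assume that
\begin{equation}\label{G}
G=g_0+g_1t+\cdots+g_{n-1}t^{n-1}\in A[t]
\end{equation}
is irreducible. Write $A[y]=A[y_1,\ldots,y_e]$, and define a map of $A$-algebras by
$$
\phi:A[y]\to A[t],\qquad\phi(y_1)=t^n,\qquad\phi(y_j)=t^{(j-1)(n+1)}\quad(2\leq j\leq e).
$$
Its image is $B=A[t^n,t^{n+1}]$.

\begin{Def}
The \emph{pinched hypersurface} of $G$ is the closure $X\subset\mathbb P^{n+e}$ of the affine variety defined by the prime ideal
$$
P=\{F\in A[y]:G\text{ divides }\phi(F)\}.
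$$
\end{Def}

\begin{Prop}\label{degree}
The variety $X$ is a nondegenerate $n$-fold of degree $(e-1)(n+1)N$.
\end{Prop}

\begin{proof}
If $F\in A[y]$ is nonzero of degree at most $1$, then $\phi(F)$ is nonzero of degree at most $1$ in $x_1$, so it is not a multiple of $G$. Hence $X$ is nondegenerate.

Since $t=\phi(y_2)/\phi(y_1)$, the inclusion $A[y]/P\subseteq A[t]/(G)$ becomes an equality once $y_1$ is inverted. Thus $U=\Spec A[t,t^{-1}]/(G)$ is a dense open subset of $X$, and $\dim X=n$.

A general linear space $\Lambda$ of codimension $n$ misses $X\setminus U$, and $\deg X$ is the length of $U\cap\Lambda$. The equations of $\Lambda$ express the $n$ variables of $A$ as general polynomials of degree $1$ in $y_1,\ldots,y_e$. Under $\phi$ these become polynomials in $t$ of degree $a=(e-1)(n+1)$ with nonzero constant terms. Substituting them into $G$ gives $q\in\Bbbk[t]$ with
$$
U\cap\Lambda=\Spec\Bbbk[t,t^{-1}]/(q).
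$$
The summand $g_0=x_1^N$ contributes to $q$ a polynomial of degree $aN$ with nonzero constant term. Every other summand $g_it^i$ contributes a multiple of $t$ of degree at most $a(N-1)+i<aN$. So $\deg q=aN$ and $q(0)\neq0$, and the length is $aN$.
\end{proof}

The next statement is the heart of the argument.

\begin{Prop}\label{generator}
Let $D\geq1$. Suppose that the syzygies $(h_0,\ldots,h_{n-1})$ of $g_0,\ldots,g_{n-1}$ have these two properties:
\begin{enumerate}
\item\label{all} $u^D$ divides $\overline{h_0}$ for every syzygy;
\item\label{some} $\overline{h_0}\neq0$ for some syzygy.
\end{enumerate}
Then $\maxdeg X\geq D$.
\end{Prop}

\begin{proof}
Call an integer $c\geq0$ a \emph{gap} if it is not in the monoid generated by $n$ and $n+1$. An element of $A[t]$ lies in $B$ exactly when its coefficient of $t^c$ vanishes for every gap $c$. As $\phi(A[y])=B$, and as the ring $\overline B=\Bbbk[u,t^n,t^{n+1}]$ is the image of $B$ under $H\mapsto\overline H$, the set
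$$
P'=\{F\in A[y]:\phi(F)=GH\text{ for some }H\in A[t]\text{ with }\overline H\in\overline B\}
$$
is an ideal of $A[y]$ contained in $P$. We show that $P'$ contains every element of $P$ of degree less than $D$, and that $P'\neq P$. This suffices, because generators of $I(X)$ dehomogenize to generators of $P$.

Let $F\in P$ have degree less than $D$. Write $\phi(F)=GH$ and $H=\sum_jb_jt^j$, where $b_j\in A$ and $b_j=0$ for $j<0$. Then $\deg_uH\leq\deg_u\phi(F)<D$. For a gap $c$ the coefficient of $t^c$ in $GH\in B$ is
$$
b_cg_0+b_{c-1}g_1+\cdots+b_{c-n+1}g_{n-1}=0.
$$
By \eqref{all}, $u^D$ divides $\overline{b_c}$, which forces $\overline{b_c}=0$. Thus $\overline H\in\overline B$ and $F\in P'$.

Now put $\gamma=n^2-n-1$. The sums of $m$ terms, each equal to $n$ or $n+1$, are the integers in $[mn,mn+m]$. For $m=n-2$ and $m=n-1$ these intervals are
$$
[\gamma-n+1,\gamma-1]\quad\text{and}\quad[\gamma+1,\gamma+n].
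$$
So $\gamma$ is a gap, and no other gap is within distance $n-1$ of it. Take a syzygy as in \eqref{some} and set
$$
H=h_0t^\gamma+h_1t^{\gamma-1}+\cdots+h_{n-1}t^{\gamma-n+1}\in A[t].
$$
All exponents of $t$ in $GH$ are within distance $n-1$ of $\gamma$, and the coefficient of $t^\gamma$ is $\sum_ih_ig_i=0$. Hence $GH\in B$, that is, $GH=\phi(F)$ for some $F\in P$. But the coefficient of $t^\gamma$ in $\overline H$ is $\overline{h_0}\neq0$, so $F\notin P'$.
\end{proof}

\section{A family of polynomials with a syzygy of high degree}\label{secfamily}

For $d\geq2$ put $N=(n-1)d$ and, with the convention $x_n=0$,
\begin{equation}\label{family}
g_0=x_1^N,\qquad g_1=u^dx_1-x_2,\qquad g_i=x_i^d-x_1^{d-1}x_{i+1}\quad(2\leq i\leq n-1).
\end{equation}
For $n=3$ this is an affine variant of Caviglia's ideal of quadratic regularity \cite[Example 4.2.1]{Caviglia}. The chain of binomials is modeled on the example of Mora, Lazard, Masser, Philippon, and Koll\'ar for the effective Nullstellensatz; see \cite{Kollar}. The resulting growth rate $d^{n-1}$ was already attained, for the regularity of nonprime ideals in $n+1$ variables, by Chardin and Fall \cite[Proposition 3.2]{CF}, who used monomial curves and liaison. We do not need these results, since the following can be checked directly.

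\begin{Prop}\label{syzygy}
The polynomials \eqref{family} have both properties of Proposition \ref{generator} with $D=d^{n-1}$.
\end{Prop}

\begin{proof}
\eqref{all} Let $\sigma:A\to\Bbbk[u,x_1]$ fix $u$ and $x_1$ and send $x_i$ to $u^{d^{i-1}}x_1$ for $2\leq i\leq n-1$. It kills $g_1,\ldots,g_{n-2}$ and sends $g_{n-1}=x_{n-1}^d$ to $u^Dx_1^d$. So every syzygy satisfies
$$
\sigma(h_0)\,x_1^N=-\sigma(h_{n-1})\,u^Dx_1^d,
$$
and $u^D$ divides $\sigma(h_0)$. Setting $x_1=0$ in $\sigma(h_0)$ gives $\overline{h_0}$.

\eqref{some} View the $g_i$ as forms in $x_1,\ldots,x_{n-1}$ over the field $\Bbbk(u)$. In the graded reverse lexicographic order with $x_1>\cdots>x_{n-1}$ the leading monomials of $g_1,\ldots,g_{n-1}$ are $x_1,x_2^d,\ldots,x_{n-1}^d$. Every monomial of degree $N=(n-1)d$ has an exponent at least $d$, so it is divisible by one of these. Division of the form $g_0$ by $g_1,\ldots,g_{n-1}$ therefore leaves no remainder. Clearing denominators yields a syzygy with $0\neq h_0\in\Bbbk[u]$.
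\end{proof}

\section{Proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Form $G$ as in \eqref{G} from the polynomials \eqref{family}, noting that $\deg g_i\leq d+1<N$ for $i\geq1$. As a polynomial in $x_1$ over $\Bbbk[u,x_2,\ldots,x_{n-1},t]$ it is monic and congruent to $x_1^N$ modulo $t$, and its constant term is congruent to $-x_2t$ modulo $t^2$. By Eisenstein's criterion at the prime $t$ it is irreducible.

Let $X_d\subset\mathbb P^{n+e}$ be the pinched hypersurface of $G$. By Proposition \ref{degree} it is a nondegenerate $n$-fold of degree $(e-1)(n+1)(n-1)d$. Propositions \ref{generator} and \ref{syzygy} give $\reg X_d\geq\maxdeg X_d\geq d^{n-1}$. Finally \eqref{choe} follows because $n-1\geq\lfloor(n+1)/2\rfloor$ for $n\geq3$.
\end{proof}

\begin{Rmk}
The varieties $X_d$ are not normal. Indeed, $\phi$ induces a finite birational map from the hypersurface $G=0$ onto the affine part of $X_d$. It is not an isomorphism, since along $t=x_1=x_2=0$ the vector $\partial/\partial t$ lies in the Zariski tangent space of the hypersurface and is killed by the differential.
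\end{Rmk}

\begin{Ex}
For $n=3$ and $e=2$ the threefold $X_d\subset\mathbb P^5$ is the closure of the image of
$$
x_1^{2d}+(u^dx_1-x_2)t+x_2^dt^2=0
$$
under $(u,x_1,x_2,t)\mapsto(u,x_1,x_2,t^3,t^4)$. The gaps are $1$, $2$, and $\gamma=5$. The syzygy
$$
(h_0,h_1,h_2)=\Bigl(u^{d^2},\ -x_1^d\,\frac{(u^dx_1)^d-x_2^d}{u^dx_1-x_2},\ -x_1^d\Bigr)
$$
produces the equation
$$
g_0h_2\,y_1+(g_0h_1+g_1h_2)\,y_2+(g_1h_0+g_2h_1)\,y_1^2+g_2h_0\,y_1y_2\in P,
$$
which is not in the ideal generated by the equations of degree less than $d^2$. Since $\deg X_d=8d$, Conjecture \ref{conj} fails for $X_d$ whenever $d\geq8$.
\end{Ex}

\begin{thebibliography}{CCMPV19}

\bibitem[Cav04]{Caviglia}
G.~Caviglia, \emph{Koszul algebras, Castelnuovo--Mumford regularity, and generic initial ideals}, Ph.D. thesis, University of Kansas, 2004.

\bibitem[CCMPV19]{CCMPV}
G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva, and M.~Varbaro, \emph{Regularity of prime ideals}, Math. Z. \textbf{291} (2019), 421--435.

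\bibitem[CF05]{CF}
M.~Chardin and A.~L. Fall, \emph{Sur la r\'egularit\'e de Castelnuovo--Mumford des id\'eaux, en dimension 2}, arXiv:math/0503740.

\bibitem[Cho22]{Choe}
J.~Choe, \emph{Castelnuovo--Mumford regularity of unprojections and the Eisenbud--Goto regularity conjecture}, arXiv:2206.06151.

\bibitem[EG84]{EG}
D.~Eisenbud and S.~Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[GLP83]{GLP}
L.~Gruson, R.~Lazarsfeld, and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

\bibitem[HK22]{HK}
J.~I. Han and S.~Kwak, \emph{Surface counterexamples to the Eisenbud--Goto conjecture}, arXiv:2210.07174.

\bibitem[Kol88]{Kollar}
J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem[Laz87]{Lazarsfeld}
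R.~Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[McC23]{McCullough}
J.~McCullough, \emph{Prime ideals and three-generated ideals with large regularity}, arXiv:2305.06532.

\bibitem[MP18]{MP}
J.~McCullough and I.~Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

\bibitem[Pin86]{Pinkham}
H.~Pinkham, \emph{A Castelnuovo bound for smooth surfaces}, Invent. Math. \textbf{83} (1986), 321--332.

\end{thebibliography}

\end{document}
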